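# One transducer and one microphone determine a nonlinear acoustic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global uniqueness for the sound speed, diffusivity and nonlinearity coefficient in the time-periodic Westervelt equation from a single scalar signal, in dimensions two and three. The source is $\psi(t)\phi(x)$, where $\phi$ is an explicit profile on an arbitrarily small boundary patch and $\psi$ is a generic small periodic waveform. The pressure is recorded at one arbitrary point. The coefficients need only be bounded and measurable, except that they are continuous at the patch and the nonlinearity does not vanish there. The statement is false for linear media. The proof shows that nonlinear boundary layers turn a fixed transducer into a complete array of sources and receivers.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected $C^{1,1}$ domain. Let $\gamma\ge0$, $\gamma\not\equiv0$, be Lipschitz on $\partial\Omega$. Following Rainer and Kaltenbacher [16, §3], we consider

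$$
b u_{tt}-s\Delta u-\Delta u_t=\eta\,(u^2)_{tt}\ \text{ in }\mathbb R\times\Omega,\qquad \mathsf Bu:=\partial_\nu u+\gamma u=g\ \text{ on }\mathbb R\times\partial\Omega. \tag{1}
$$

Here $1/b$ is the diffusivity, $\sqrt{s/b}$ is the sound speed, and $\eta$ is the nonlinearity coefficient, which is positive in water and tissue.

Fix $M>1$ and a period $T>0$. A *medium* is a real triple $(s,b,\eta)\in L^\infty(\Omega)^3$ with $M^{-1}\le s,b\le M$ and $|\eta|\le M$. A small $T$-periodic source produces a unique small solution, which is $T$-periodic and continuous on $\mathbb R\times\overline\Omega$ (Proposition 4).

The question behind nonlinear ultrasound tomography is whether nonlinearity multiplies information enough for a few excitations to determine the medium.

### Previous results

*Infinitely many experiments.* Acosta, Uhlmann and Zhai [2] and Li and Zhang [14] recover the nonlinearity from complete boundary measurements. Acosta and Palacios [1] recover all three coefficients of a divergence-form version of (1). They assume regular coefficients and use the full Robin-to-Dirichlet map for complex time-harmonic sources.

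*Finitely many experiments.* Here the results for nonlinear acoustics are linearized or local, beginning with Kaltenbacher and Rundell [10]. Kaltenbacher [9] treats two coefficients of the related JMGT equation near a reference state. The paper [16] treats all three coefficients of (1), linearized at $\eta=0$, with three separable reference states and observations on part of the boundary (see §6).

*Other equations.* One specially designed input determines coefficients of linear diffusion equations [6, 11]. That input runs through a complete set of spatial profiles, and the output is recorded on an open set. One random experiment suffices for finite-dimensional classes of coefficients [4]. Observations at one point determine a nonlinearity when the linear part is known [17], a Riemannian metric [18], or analytic coefficients of a biharmonic equation [8]. These three results use infinite-dimensional families of sources.

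### New results

Fix a nonempty open set $\Gamma\subset\partial\Omega$. Functions on $\Gamma$ are extended by zero. For a source $g$ put
$$|g|_2(t)=\sum_{k\le2}\|\partial_t^kg(t)\|_{L^\infty},\qquad \|g\|=\sup_t|g|_2(t).$$
For a closed separable subspace $\mathcal E\subset L^\infty(\Gamma;\mathbb R)$ let
$$\mathcal B(\mathcal E)=\{g\in C^\infty(\mathbb R/T\mathbb Z;\mathcal E):\|g\|<\Lambda\},$$
where $\Lambda=\Lambda(\Omega,\gamma,M)>0$ is small. *Generic* means belonging to a dense $G_\delta$ subset of $\mathcal B(\mathcal E)$ in the $C^\infty$ topology. This subset does not depend on the media or on the receiver.

A medium is *nonlinear at $\Gamma$* if $s,b,\eta$ have representatives on $\Omega\cup\Gamma$ that are continuous at each point of $\Gamma$, and $\inf_\Gamma|\eta|>0$. We then put $\kappa=\eta b^{-3/2}|_\Gamma$.

The transducers are described by profiles $\phi=(\phi_1,\dots,\phi_J)\in L^\infty(\Gamma;\mathbb R^J)$ with $0\le\phi_1\not\equiv0$. For two media with boundary values $\kappa,\tilde\kappa$ we use the following separation condition.

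**(S)** Every nonempty open $O\subset\Gamma$ contains a set $\Gamma_0$ of positive measure such that $\Gamma_0=(\kappa\phi)^{-1}(E)=(\tilde\kappa\phi)^{-1}(E)$ for some Borel set $E\subset\mathbb R^J\setminus\{0\}$.

**Theorem 1.** *Let $\mathcal E=\operatorname{span}\{\phi_1,\dots,\phi_J\}$. A generic source $g=\sum_j\psi_j(t)\phi_j(x)$ has the following property. Let two media be nonlinear at $\Gamma$ and satisfy (S). If their solutions satisfy*
$$u(t,x_0)=\tilde u(t,x_0)$$
*for one point $x_0\in\overline\Omega$ and all $t$ in some open interval, then $(s,b,\eta)=(\tilde s,\tilde b,\tilde\eta)$ a.e. in $\Omega$.*

Condition (S) holds in the following cases. In (A) and (B) it holds for **every** pair of media that are nonlinear at $\Gamma$.

**(A) One transducer.** Choose open sets $O_j\subset\Gamma$ such that $\sum_{i>j}|O_i|<|O_j|$ and every nonempty open subset of $\Gamma$ contains infinitely many of them. Put
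$$\Gamma_j=O_j\setminus\bigcup_{i>j}O_i,\qquad \phi=\sum_{j\ge1}\frac{1_{\Gamma_j}}{j!}.$$
If $L^{-1}\le|\kappa|,|\tilde\kappa|\le L$, take $j>L^2$ with $O_j\subset O$, and $E=\{L^{-1}\le j!\,|y|\le L\}$. Then $\Gamma_0=\Gamma_j$.

**(B) A piston with its tilting modes.** Let $\Gamma$ be a graph over the variables $x'=(x_1,\dots,x_{d-1})$. Let $J=d$ and $\phi=a(x)(1,x')$, where $a$ is bounded and positive on $\Gamma$, for instance a smooth bump. Take for $E$ the set of nonzero multiples of the vectors $(1,x')$, $x\in O$.

**(C) A known coupling fluid.** Let $\kappa=\tilde\kappa$ be constant, and let $\phi$ be injective with $\phi_1>0$. By Lusin's theorem, $\phi$ is continuous on a compact set $\Gamma_0\subset O$ of positive measure. Take $E=\kappa\phi(\Gamma_0)$. For $d=2$ this covers one transducer with any positive, strictly monotone profile on an arc.

With a non-separable source and a patch of receivers, no hypothesis on the media is needed.

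**Theorem 2.** *A generic $g\in\mathcal B(C_0(\Gamma))$ has the following property. If the solutions for two media agree on $I\times\Sigma$, where $I$ is an open interval and $\Sigma\subset\partial\Omega$ is open and meets $\Gamma$, then the media coincide a.e.*

To my knowledge, these are the first global uniqueness theorems for (1) from finitely many experiments. They give no stability estimate. Good waveforms exist arbitrarily close to a small sinusoid, but the exact sinusoid is not covered.

### Method

The proof has three steps.

1. One generic periodic signal determines all multilinear responses at $x_0$ (§3). This combines higher-order linearization [12] with analyticity in time, which was used for linear equations in [6, 11].
2. The responses at $x_0$ to the fixed profiles determine the responses on all of $\Gamma$ to all profiles (§4). This is the main step. Two high-frequency waves are confined to a boundary layer, and their difference-frequency wave has a boundary source proportional to the product of their profiles. This is Westervelt's parametric array [19]. We iterate it, in the spirit of the Agrachev–Sarychev method in control theory [3].
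3. The responses on $\Gamma$ determine the medium (§5). We expand at low frequency, an idea going back to Lavrentiev [13], and use a Robin version of the density theorem of [7].

A quantity *agrees* if it is the same for the two media under consideration.

## 2. Multilinear responses

Let $\mathfrak a_0(w,\varphi)=\int_\Omega\nabla w\cdot\nabla\bar\varphi+\int_{\partial\Omega}\gamma w\bar\varphi$. This form is coercive on $H^1(\Omega)$.

Put $\mathcal V=W^{1,4/3}(\Omega)\subset L^2(\Omega)$. Its dual $\mathcal V^*$ contains $L^2(\Omega)$, and contains $f\,dS$ for $f\in L^4(\partial\Omega)$. In weak formulations, a Robin datum $f$ is the source $f\,dS$.

We use two standard facts about the solution operator $G$ of the Robin Laplacian.

- $G:\mathcal V^*\to H^1(\Omega)\cap C(\overline\Omega)$ is bounded [15].
- For $x_0\in\overline\Omega$, define the Green function $v_0\in\mathcal V$ by $(G\ell)(x_0)=\ell(v_0)$. It is continuous and strictly positive on $\overline\Omega\setminus\{x_0\}$, by local regularity, the maximum principle and Hopf's lemma.

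Put $m(z)=z^2/(s+z)$, which is a function of $x$, and
$$\mathfrak a_z(w,\varphi)=\mathfrak a_0(w,\varphi)+\int_\Omega m(z)\,b\,w\bar\varphi .$$

**Lemma 3.** *There are $c,\sigma>0$, independent of the medium, such that for $\operatorname{Re}z\ge-2\sigma$,*
$$|\mathfrak a_z(w,w)|\ge c\big(\|w\|_{H^1}^2+|z|\,\|w\|_{L^2}^2\big).$$

*Proof.* For small $|z|$ this follows from the coercivity of $\mathfrak a_0$. For $\operatorname{Re}z\ge0$ with $|z|$ bounded below,
$$\operatorname{Re}\big(\bar z\,\mathfrak a_z(w,w)\big)\ge|z|^2\int_\Omega b\,\frac{s\operatorname{Re}z+|z|^2}{|s+z|^2}\,|w|^2\ge c|z|^2\|w\|_{L^2}^2 .$$
This bounds $|z|\|w\|_{L^2}^2$ by $C|\mathfrak a_z(w,w)|$. Since $|m(z)|\le|z|$, the same bound follows for $\mathfrak a_0(w,w)$. Finally, $m'$ is bounded for $\operatorname{Re}z\ge-1/(2M)$, so the estimate survives a small shift to the left. ∎

Let $R_z$ be the solution operator of $-\Delta+m(z)b$ with the Robin condition, and put $P_zf=R_z(f\,dS)$. The operator $R_z$ is symmetric for the bilinear pairing and satisfies
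$$R_z=G-G\,m(z)b\,R_z. \tag{2}$$
Hence it maps $\mathcal V^*$ to $H^1\cap C(\overline\Omega)$, holomorphically in $z$, and
$$(R_z\ell)(x_0)=\ell(v_z),\qquad v_z=v_0-R_z(m(z)bv_0).$$
Note that $R_0=G$, $P_0$ and $v_0$ do not depend on the medium.

A *list* is a finite sequence $\lambda=((f_1,z_1),\dots,(f_n,z_n))$ of profiles $f_l\in L^\infty(\Gamma)$ and frequencies $z_l\in i\mathbb R$. For $A\subset\{1,\dots,n\}$, let $\lambda_A$ be the corresponding sublist and put $z_A=\sum_{l\in A}z_l$. We work in the algebra
$$\mathcal R=\mathbb C[\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2),\qquad \xi^A=\prod_{l\in A}\xi_l,\qquad D\xi^A=z_A\xi^A .$$
Bold letters denote $\mathcal R$-valued functions. Their powers and exponentials are defined by finite Taylor expansion in the nilpotent part.

The *responses* $U[\lambda_A]$ are the coefficients of the solution $\mathbf u=\sum_{A\ne\emptyset}U[\lambda_A]\xi^A$ of
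$$-\Delta\mathbf u+m(D)(b\mathbf u-\eta\mathbf u^2)=0,\qquad \mathsf B\mathbf u=\sum_lf_l\xi_l .$$
Explicitly, $U[(f,z)]=P_zf$, and for $|A|\ge2$,
$$U[\lambda_A]=R_{z_A}\Big(m(z_A)\,\eta\sum_{\emptyset\ne A'\subsetneq A}U[\lambda_{A'}]\,U[\lambda_{A\setminus A'}]\Big). \tag{3}$$
Responses belong to $C(\overline\Omega)$. They are continuous in the frequencies and invariant under permutation of the list.

Put $\mathbf b=b-2\eta\mathbf u$. For $z\in i\mathbb R$, let $\mathbf w=\mathbf S_z\boldsymbol\ell$ be the weak solution of the linearized Robin problem
$$-\Delta\mathbf w+m(z+D)(\mathbf b\mathbf w)=\boldsymbol\ell .$$
This is equivalent to $\mathbf w=R_{z+D}\big(\boldsymbol\ell+2m(z+D)(\eta\mathbf u\mathbf w)\big)$. Iteration of this identity terminates because $\mathbf u$ is nilpotent. So $\mathbf S_z$ is well defined and bounded from $\mathcal V^*$ to $C(\overline\Omega)$, componentwise. We write $\mathbf S_z[\mathbf g]=\mathbf S_z(\mathbf g\,dS)$.

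Appending $(f,z)$ to the list, with a new variable $\xi_0$, replaces $\mathbf u$ by $\mathbf u+\xi_0\mathbf S_z[f]$. Thus
$$\mathbf S_z[f]=\sum_AU[\lambda_A,(f,z)]\,\xi^A,\qquad \mathbf S_z[\xi^Af]=\xi^A\,\mathbf S_{z+z_A}[f]. \tag{4}$$

Finally, there are functions $V[\lambda,z]$ such that
$$U[\lambda,(f,z)](x_0)=\int_\Gamma f\,V[\lambda,z]\,dS,\qquad V[\emptyset,z]=v_z. \tag{5}$$
Indeed, for $\lambda\ne\emptyset$, iteration writes $U[\lambda,(f,z)]$ as a finite sum of terms $R_{\zeta_0}q_1R_{\zeta_1}\cdots q_kR_z(f\,dS)$, with $k\ge1$ and bounded $q_i$. By symmetry, $V$ is the sum of the terms $R_zq_k\cdots R_{\zeta_1}q_1v_{\zeta_0}$, which lie in $C(\overline\Omega)$.

In all cases, $V[\lambda,z]$ is continuous on $\Gamma^*:=\Gamma\setminus\{x_0\}$ and depends continuously on $z$ in $L^1(\Gamma)$.

## 3. One periodic signal determines all responses at the receiver

**Proposition 4.** *There is $\Lambda_0>0$ such that, for every medium and every complex $g\in C^2(\mathbb R;L^\infty(\Gamma))$ with $\|g\|<\Lambda_0$, problem (1) has a unique small solution $u[g]$, in the class specified in the proof. The map $g\mapsto u[g]$ is holomorphic and commutes with time translations. Moreover, uniformly in the medium:*

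*(i) For all $t$,*
$$\|u[g](t)-u[g'](t)\|_{C(\overline\Omega)}\le C\sup_{t'\le t}e^{-\sigma(t-t')}|g-g'|_2(t').$$

*(ii) If $g$ is real analytic in time near $t_*$, then $u[g]$ extends to a bounded holomorphic $C(\overline\Omega)$-valued function on a disc about $t_*$. The radius and the bound are independent of the medium.*

*Proof.* Put $I_n=[n,n+1]$ and $\mathcal D=\{w\in H^2(\Omega):\mathsf Bw=0\}$. Define
$$X_n=H^2(I_n;L^2)\cap H^1(I_n;\mathcal D),\qquad Z_n=H^2(I_n;L^2)\cap H^1(I_n;C(\overline\Omega)),\qquad Y_n=L^2(I_n\times\Omega).$$
Let $X,Y$ be the spaces of functions on $\mathbb R$ with the corresponding local regularity, normed by the supremum over $n$. We have $X_n\subset Z_n$ and
$$\|(uv)_{tt}\|_{Y_n}\le C\|u\|_{Z_n}\|v\|_{Z_n}, \tag{6}$$
because $u\in Z_n$ is bounded and $u_t\in L^2_tL^\infty_x\cap L^\infty_tL^2_x$.

Let $\mathcal L=b\partial_t^2-(s+\partial_t)\Delta$. The inverse of its Laplace symbol is $R_z(s+z)^{-1}$. By Lemma 3, on $\operatorname{Re}z\ge-2\sigma$ this operator has norm $O((1+|z|)^{-2})$ on $L^2$, and norm $O((1+|z|)^{-1})$ from $L^2$ to $\mathcal D$. Apply the Paley–Wiener theorem to each $1_{I_j}f$ and sum over $j$. This gives a right inverse $K:Y\to X$ of $\mathcal L$ with
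$$\|Kf\|_{X_n}\le C\sum_{j\le n}e^{-2\sigma(n-j)}\|f\|_{Y_j}. \tag{7}$$

The operator $\mathcal L$ is also injective on $X$. Suppose $\mathcal Lw=0$, and let $\chi_j$ be the translate of a smooth step that rises from $0$ to $1$ on $I_j$. The Laplace transform gives $\chi_jw=K([\mathcal L,\chi_j]w)$. Letting $j\to-\infty$ in (7) gives $w=0$.

With $u=w+P_0g$, problem (1) becomes
$$w=K\Big(-bP_0g_{tt}+\eta\big((w+P_0g)^2\big)_{tt}\Big). \tag{8}$$
By (6), for small $\|g\|$ this is a contraction on a fixed small ball of $X$. This ball is the uniqueness class. The fixed point is holomorphic in $g$, and $\|w\|_X\le C\|g\|$.

By (7), $K$ is also bounded for the seminorms $\sup_{j\le n}e^{-\sigma(n-j)}\|\cdot\|_j$. Subtract two copies of (8) and absorb the quadratic term. Together with translation invariance, this proves (i).

For (ii) we use Angenent's parameter trick [5]. Take $\chi\in C_c^\infty(\mathbb R)$ supported where $g$ is analytic, with $\chi(t_*)=1$. For small real $\tau$, the function $u(t+\tau\chi(t))$ solves (1) with $\partial_t$ replaced by $(1+\tau\chi')^{-1}\partial_t$ and $g$ replaced by $g(t+\tau\chi(t))$.

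The modified operators and data are holomorphic in $\tau$, and they perturb (8) by $O(|\tau|)$, uniformly in the medium. So the modified equation is still a contraction for complex $\tau$ in a fixed disc. Its solution, evaluated at $t_*$, extends $\tau\mapsto u(t_*+\tau)$. ∎

Differentiating (1) in the amplitudes and using the injectivity of $\mathcal L$ gives
$$\partial_{\tau_1}\cdots\partial_{\tau_n}\,u\Big[\sum_l\tau_le^{z_lt}f_l\Big]\Big|_{\tau=0}=e^{(z_1+\dots+z_n)t}\,U[\lambda]. \tag{9}$$

We take $\Lambda$ to be a small fixed multiple of $\Lambda_0$.

**Proposition 5.** *A generic $g\in\mathcal B(\mathcal E)$ has the following property, for all pairs of media and all $x_0\in\overline\Omega$. If $u[g](\cdot,x_0)$ agrees on an open interval, then $U[\lambda](x_0)$ agrees for every list with profiles in $\mathcal E$.*

*Proof.* Let $\mathcal Y$ be the family of maps $y[g](t)=u[g](t,x_0)-\tilde u[g](t,x_0)$, as the two media and $x_0$ vary.

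Fix an interval $I=(t_0,t_1)$ shorter than $T$, a number $\epsilon>0$, and a real $\mathcal E$-valued trigonometric polynomial $p$ with $\|p\|<\Lambda$. The frequencies of $p$ are arbitrary. Let $\mathcal O(I,p,\epsilon)$ be the set of $g\in\mathcal B(\mathcal E)$ for which there is $\epsilon'>0$ such that
$$\sup_I|y[g]|\le\epsilon'\ \Longrightarrow\ |y[p](0)|\le\epsilon\qquad\text{for all }y\in\mathcal Y.$$
By Proposition 4(i), this set is open.

To prove that it is dense, it suffices to approximate a $T$-periodic trigonometric polynomial $g_0\in\mathcal B(\mathcal E)$. Put
$$h_L(t)=g_0(t)+\tfrac12\big(1+\tanh(t-L)\big)\big(p(t-2L)-g_0(t)\big).$$
This function is real analytic and $\|h_L\|\le C\Lambda<\Lambda_0$. As $L\to\infty$, we have $h_L\to g_0$ and $h_L(\cdot+2L)\to p$, locally in $C^\infty$.

Let $\chi=1$ on $I$, with support in an interval shorter than $T$. Let $g_L$ be $g_0$ plus the $T$-periodization of $\chi(h_L-g_0)$. Then $g_L\to g_0$ in $C^\infty$, and $g_L=h_L$ on $I$. Let $k_L$ be the smooth source equal to $g_L$ for $t<t_1$ and to $h_L$ for $t>t_0$. By Proposition 4(i), for all large $L$ and all $y\in\mathcal Y$,
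$$y[k_L]=y[g_L]\ \text{ on }I,\qquad |y[k_L](2L)-y[p](0)|\le\epsilon/2 .$$

Fix such an $L$ and a point $t'\in I$. By Proposition 4(ii), the functions $y[k_L]$, $y\in\mathcal Y$, are holomorphic and uniformly bounded on one complex neighbourhood of $[t',2L]$. By Montel's theorem and the identity theorem, there is $\epsilon'>0$ such that $\sup_I|y[k_L]|\le\epsilon'$ implies $|y[k_L](2L)|\le\epsilon/2$. Hence $g_L\in\mathcal O(I,p,\epsilon)$, which proves density.

Intersect these sets over rational $I$ and $\epsilon$, and over those $p$ that have rational frequencies and coefficients in a countable dense subset of $\mathcal E$. By Baire's theorem the intersection is a dense $G_\delta$.

Let $g$ belong to it, and suppose $y[g]$ vanishes on an interval. Then $y[p](0)=0$ for every small real $p$ with rational frequencies. By holomorphy, the same holds for small complex combinations of such $p$. Now (9) gives the claim for $z_l\in i\mathbb Q$, and continuity gives it for all frequencies. ∎

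## 4. Synthesis of sources and receivers

Throughout this section the media are nonlinear at $\Gamma$.

### 4.1 The boundary layer

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. In a collar of $\partial\Omega$, the function $\delta$ is $C^{1,1}$ and the nearest-point map $\pi$ is Lipschitz. For a function $Q$ on $\partial\Omega\times[0,\infty)$, put $Q^\varepsilon(x)=Q(\pi(x),\delta(x)/\varepsilon)$ in the collar and $Q^\varepsilon=0$ elsewhere. Then $\|Q^\varepsilon\|_{L^2(\Omega)}\le C\varepsilon^{1/2}\|Q\|_{L^2}$.

**Lemma 6.** *Fix a medium, a list, a sign and $z\in i\mathbb R$. Let $\mathbf g_\varepsilon\to\mathbf g$ in $L^\infty(\Gamma;\mathcal R)$ as $\varepsilon\to0$. Put*
$$\mathbf w_\varepsilon=\mathbf S_{z\pm i\varepsilon^{-2}}[\varepsilon^{-1}\mathbf g_\varepsilon],\qquad \boldsymbol\mu=e^{\pm i\pi/4}\,\mathbf b^{1/2}|_\Gamma,\qquad \mathbf Q(\cdot,y)=\mathbf g\,\boldsymbol\mu^{-1}e^{-\boldsymbol\mu y}.$$
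*Then $|\mathbf w_\varepsilon|\le Ce^{-c\delta/\varepsilon}$ for small $\varepsilon$, and*
$$\varepsilon^{-1/2}\|\mathbf w_\varepsilon-\mathbf Q^\varepsilon\|_{L^2(\Omega)}+\|\mathbf w_\varepsilon-\mathbf Q(\cdot,0)\|_{L^2(\partial\Omega)}\to0. \tag{10}$$

*Proof.* Give $\mathcal R$ the Hermitian norm in which the $\xi^A$ are orthogonal and $|\xi^A|=\theta^{|A|}$. Multiplication by $\mathbf b-b$ then has norm $O(\theta)$. Since $m(\zeta)=\zeta+O(1)$ on $i\mathbb R$, the form of the problem is
$$\mathfrak a(\mathbf w,\boldsymbol\varphi)=\mathfrak a_0(\mathbf w,\boldsymbol\varphi)+\int_\Omega\big\langle(\pm i\varepsilon^{-2}\mathbf b+O(1))\mathbf w,\boldsymbol\varphi\big\rangle .$$
Fix a small $\theta$, and put $\|\mathbf w\|_\varepsilon^2=\|\nabla\mathbf w\|_{L^2}^2+\varepsilon^{-2}\|\mathbf w\|_{L^2}^2$. For small $\varepsilon$,
$$|\mathfrak a(\mathbf w,\mathbf w)|\ge c\|\mathbf w\|_\varepsilon^2,\qquad \|\mathbf w\|_{L^2(\partial\Omega)}\le C\varepsilon^{1/2}\|\mathbf w\|_\varepsilon. \tag{11}$$
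The first bound follows by taking real and imaginary parts. The second is the trace inequality.

*Decay.* Fix $x_*\in\Omega$ and use the Agmon weight $\omega=e^{-2c_1|x-x_*|/\varepsilon}$. We have
$$\mathfrak a(\mathbf w,\omega^2\mathbf w)=\mathfrak a(\omega\mathbf w,\omega\mathbf w)+O(c_1)\|\omega\mathbf w\|_\varepsilon^2.$$
For small $c_1$, testing the equation with $\omega^2\mathbf w_\varepsilon$ and using (11) gives
$$\|\omega\mathbf w_\varepsilon\|_{L^2(\Omega)}\le C\varepsilon^{1/2}\|\omega\|_{L^2(\partial\Omega)}\le C\varepsilon^{d/2}e^{-c_1\delta(x_*)/\varepsilon}.$$
By Kato's inequality, $-\Delta|\mathbf w_\varepsilon|\le C\varepsilon^{-2}|\mathbf w_\varepsilon|$ and $\partial_\nu|\mathbf w_\varepsilon|\le C\varepsilon^{-1}$ in the weak sense. The local boundedness estimate for subsolutions, rescaled to $B(x_*,\varepsilon)$, gives
$$|\mathbf w_\varepsilon(x_*)|\le C\varepsilon^{-d/2}\|\mathbf w_\varepsilon\|_{L^2(\Omega\cap B(x_*,\varepsilon))}+C\,1_{\{\delta(x_*)\le\varepsilon\}}.$$
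This proves the pointwise bound.

*Profile.* The function $\mathbf Q$ lies in $\mathcal H=L^2(\Gamma;H^2(0,\infty))$ and solves
$$-\mathbf Q_{yy}+\boldsymbol\mu^2\mathbf Q=0,\qquad -\mathbf Q_y(\cdot,0)=\mathbf g.$$
Let $\mathbf F$ be a finite sum of products of a Lipschitz function compactly supported in $\Gamma$ and a function in $C_c^\infty([0,\infty))$. Such sums are dense in $\mathcal H$. On the support of $\mathbf F^\varepsilon$, which has volume $O(\varepsilon)$,
$$\nabla\mathbf F^\varepsilon=\varepsilon^{-1}\mathbf F_y^\varepsilon\nabla\delta+O(1),\qquad \operatorname{div}(\mathbf F_y^\varepsilon\nabla\delta)=\varepsilon^{-1}\mathbf F_{yy}^\varepsilon+O(1),\qquad \mathbf b-\mathbf b\circ\pi=o(1).$$
Integration by parts therefore gives
$$\mathfrak a(\mathbf F^\varepsilon,\boldsymbol\varphi)=\varepsilon^{-2}\!\int_\Omega\big\langle(-\mathbf F_{yy}+\boldsymbol\mu^2\mathbf F)^\varepsilon,\boldsymbol\varphi\big\rangle-\varepsilon^{-1}\!\int_\Gamma\langle\mathbf F_y(\cdot,0),\boldsymbol\varphi\rangle+o(\varepsilon^{-1/2})\|\boldsymbol\varphi\|_\varepsilon .$$
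Subtract this from the equation for $\mathbf w_\varepsilon$ and use (11). We obtain
$$\limsup_{\varepsilon\to0}\,\varepsilon^{1/2}\|\mathbf w_\varepsilon-\mathbf F^\varepsilon\|_\varepsilon\le C\|\mathbf Q-\mathbf F\|_{\mathcal H}.$$
The norm $\varepsilon^{1/2}\|\cdot\|_\varepsilon$ controls both norms in (10). Letting $\mathbf F\to\mathbf Q$ in $\mathcal H$ proves (10). ∎

### 4.2 Multiplying profiles

For a list $\lambda$ and a multi-index $\alpha\in\mathbb N_0^J$ with $|\alpha|\ge1$, define on $\Gamma$
$$\mathbf p_\alpha=\phi^\alpha\,(\eta\mathbf b^{-3/2})^{|\alpha|-1}=\kappa^{-1}(\kappa\phi)^\alpha\Big(1-\frac{2\eta}b\mathbf u\Big)^{-3(|\alpha|-1)/2}. \tag{12}$$
Define $\Theta_\alpha(\lambda,z)\in\mathcal R$ by
$$\Theta_\alpha(\lambda,z)=\begin{cases}\mathbf S_z[z\,\mathbf p_\alpha](x_0),&|\alpha|=1,\\[2pt] \mathbf S_z[m(z+D)\mathbf p_\alpha](x_0),&|\alpha|\ge2.\end{cases}$$
For $|\alpha|=1$ this is the signal of an actual transducer. The next lemma generates all the others.

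**Lemma 7.** *Append $(\phi_j,-iN)$ to $\lambda$, with variable $\xi_0$, and call the new list $\lambda_N$. Let $[\xi_0]$ denote the coefficient of $\xi_0$. Then*
$$\lim_{N\to\infty}N^{1/2}\,[\xi_0]\,\Theta_\alpha(\lambda_N,z+iN)=\big(i\sqrt2+3(|\alpha|-1)e^{i\pi/4}\big)\,\Theta_{\alpha+e_j}(\lambda,z).$$
*The constant on the right is nonzero.*

*Proof.* Write $N=\varepsilon^{-2}$, $k=|\alpha|$ and $\mathbf p=\mathbf p_\alpha$. All bold quantities refer to the fixed list $\lambda$.

Put $\mathbf U=\mathbf S_{-iN}[\phi_j]$. Passing to $\lambda_N$ replaces
$$\mathbf b\ \text{ by }\ \mathbf b-2\xi_0\eta\mathbf U,\qquad \mathbf p\ \text{ by }\ \mathbf p+3(k-1)\xi_0\,\eta\mathbf b^{-1}\mathbf p\mathbf U .$$
Write the solution that defines $\Theta_\alpha(\lambda_N,z+iN)$ as $\mathbf W+\xi_0\mathbf Z$, and compare coefficients of $\xi_0$. We find $\mathbf W=\mathbf S_{z+iN}[iN\mathbf p+O(1)]$, with the error bounded in $L^\infty(\Gamma)$, and
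$$\mathbf Z=\mathbf S_z\Big(m(z+D)\big(2\eta\mathbf U\mathbf W\,dx+3(k-1)\,\eta\mathbf b^{-1}\mathbf p\mathbf U\,dS\big)\Big). \tag{13}$$

Lemma 6 applies to $\varepsilon^{-1}\mathbf U$ and to $\varepsilon\mathbf W$. With $\boldsymbol\mu_\pm=e^{\pm i\pi/4}\mathbf b^{1/2}$, their layer profiles are
$$\phi_j\boldsymbol\mu_-^{-1}e^{-\boldsymbol\mu_-y}\qquad\text{and}\qquad i\mathbf p\,\boldsymbol\mu_+^{-1}e^{-\boldsymbol\mu_+y}.$$
For the boundary term in (13), this gives
$$\varepsilon^{-1}\eta\mathbf b^{-1}\mathbf p\mathbf U\to e^{i\pi/4}\phi_j\,\eta\mathbf b^{-3/2}\mathbf p=e^{i\pi/4}\mathbf p_{\alpha+e_j}.$$
The convergence is in $L^2(\Gamma)$ with a uniform bound, hence also in $L^4(\Gamma)$.

For the interior term, the product of the two layer profiles is
$$\boldsymbol\Pi=i\phi_j\,\mathbf p\,\mathbf b^{-1}e^{-\sqrt2\,\mathbf b^{1/2}y},\qquad\text{so}\qquad 2\eta\int_0^\infty\boldsymbol\Pi\,dy=i\sqrt2\,\mathbf p_{\alpha+e_j}.$$
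By (10), $\varepsilon^{-1}(\mathbf U\mathbf W-\boldsymbol\Pi^\varepsilon)\to0$ in $L^1(\Omega)$. The coefficients are continuous at $\Gamma$, so dominated convergence in the collar gives
$$\varepsilon^{-1}m(z+D)(2\eta\mathbf U\mathbf W)\,dx\ \to\ i\sqrt2\,m(z+D)\mathbf p_{\alpha+e_j}\,dS$$
when tested against $C(\overline\Omega)$.

The left side is bounded in $\mathcal V^*$. This follows from the pointwise bound in Lemma 6 and the trace inequality on parallel surfaces, which gives
$$\varepsilon^{-1}\int_\Omega e^{-c\delta/\varepsilon}|\varphi|\le C\|\varphi\|_{W^{1,1}}.$$
Since smooth functions are dense in the reflexive space $\mathcal V$, the convergence holds weakly in $\mathcal V^*$. The map $\boldsymbol\ell\mapsto(\mathbf S_z\boldsymbol\ell)(x_0)$ is bounded and linear on $\mathcal V^*$. We can therefore pass to the limit in $\varepsilon^{-1}\mathbf Z(x_0)$, which proves the lemma. ∎

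### 4.3 From one point to the whole patch

**Lemma 8.** *Assume (S). Let $w,\tilde w\in L^1(\Gamma)$ be continuous on $\Gamma^*$, and suppose*
$$\int_\Gamma w\,(\kappa\phi)^\alpha\,dS=\int_\Gamma\tilde w\,(\tilde\kappa\phi)^\alpha\,dS\qquad\text{for all }|\alpha|\ge2.$$
*Then $w=\tilde w$ and $|\kappa|w=|\tilde\kappa|\tilde w$ on $\Gamma^*$.*

*Proof.* Let $\mu,\tilde\mu$ be the images of $w\,dS$ and $\tilde w\,dS$ under $\kappa\phi$ and $\tilde\kappa\phi$. The compactly supported measure $|y|^2(\mu-\tilde\mu)$ has vanishing moments, so $\mu=\tilde\mu$ off the origin. Integrate $1_E$ and $|y|1_E$, with $E$ as in (S). This gives
$$\int_{\Gamma_0}(w-\tilde w)\,dS=0,\qquad \int_{\Gamma_0}|\phi|\,\big(|\kappa|w-|\tilde\kappa|\tilde w\big)\,dS=0.$$
Here $|\phi|>0$ on $\Gamma_0$. Let $O$ shrink to a point of $\Gamma^*$ and use continuity. ∎

**Theorem 9 (synthesis).** *Let two media be nonlinear at $\Gamma$ and satisfy (S). Suppose $U[\lambda](x_0)$ agrees for all lists with profiles among $\phi_1,\dots,\phi_J$. Then $U[\lambda]|_\Gamma$ agrees for all lists with arbitrary profiles in $L^\infty(\Gamma)$.*

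*Proof.* The *rank* of a list is the number of its entries whose profile is not one of the $\phi_j$. Let $(H_n)$ be the statement that $U[\lambda](x_0)$ agrees for all lists of rank at most $n$. The hypothesis is $(H_0)$.

Under $(H_n)$, the quantity $\Theta_\alpha(\lambda,z)$ agrees for all lists of rank at most $n$, all $z$ and all $\alpha$. For $|\alpha|=1$ this follows from (4). For larger $|\alpha|$ it follows by induction from Lemma 7, because $\lambda_N$ has the same rank as $\lambda$.

Let $\lambda$ have length $l$, and write $\mathbf p_\alpha=\sum_Ap_{\alpha,A}\xi^A$. By (4) and (5), for $|\alpha|\ge2$ the coefficient of $\xi_1\cdots\xi_l$ in $\Theta_\alpha(\lambda,z)$ is
$$\sum_{A\subset\{1,\dots,l\}}\int_\Gamma m(z+z_A)\,p_{\alpha,A}\,V[\lambda_{A^c},z+z_A]\,dS. \tag{14}$$

*Step 1: boundary values.* For the empty list, (14) equals
$$z^2\int_\Gamma(\kappa\phi)^\alpha\,\frac{v_z}{\kappa(s+z)}\,dS.$$
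The integral agrees for $z\neq0$, and by continuity for $z=0$. Apply Lemma 8 at $z=0$. Since $v_0>0$ is independent of the medium, $\kappa s$ and $|\kappa|$ agree. As $s>0$, both $\kappa$ and $s$ agree on $\Gamma$. Lemma 8 for general $z$ now shows that $v_z$ agrees on $\Gamma^*$.

For the list $((\phi_1,z_1))$ and $z=0$, we have $m(0)=0$, so (14) equals
$$3(|\alpha|-1)\int_\Gamma\kappa^{-1}(\kappa\phi)^\alpha\,\frac\eta b\,m(z_1)\,v_{z_1}\,P_{z_1}\phi_1\,dS.$$
Divide by $z_1^2$ and let $z_1\to0$. Positivity of the Green function gives $P_0\phi_1>0$ on $\overline\Omega$. So Lemma 8 shows that $\eta/b$ agrees on $\Gamma$.

*Step 2: induction on the length.* Assume $(H_n)$. We claim that $U[\lambda]$ and $V[\lambda,z]$ agree on $\Gamma^*$ for all lists of rank at most $n$. For length $l=0$ the claim concerns only $v_z$, and it was proved in Step 1.

Let $l\ge1$ and assume the claim for shorter lists. By (12) and Step 1, the terms of (14) with $\emptyset\ne A\ne\{1,\dots,l\}$ agree. For $A=\{1,\dots,l\}$, the coefficient $p_{\alpha,A}$ is a term linear in $U[\lambda]$ plus products of shorter responses, and those products agree. Hence, with $\zeta=z+z_1+\dots+z_l$, the following agrees for all $|\alpha|\ge2$:
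$$\int_\Gamma\kappa^{-1}(\kappa\phi)^\alpha\Big(m(z)V[\lambda,z]+3(|\alpha|-1)\,\frac\eta b\,m(\zeta)\,v_\zeta\,U[\lambda]\Big)\,dS. \tag{15}$$

Take $z=0$, so that the first term vanishes. By Lemma 8, $m(\zeta)v_\zeta U[\lambda]$ agrees on $\Gamma^*$. For fixed $x\in\Gamma^*$, the common factor $m(\zeta)v_\zeta(x)$ is holomorphic in $\zeta$. It is not identically zero, because $v_0(x)>0$. So $U[\lambda](x)$ agrees for a dense set of frequencies $(z_1,\dots,z_l)$, and by continuity for all of them.

Now take $z\ne0$. The second term in (15) agrees, so Lemma 8 shows that $V[\lambda,z]$ agrees. The case $z=0$ follows by continuity. This proves the claim.

*Step 3: induction on the rank.* By (5), the agreement of $V[\lambda,z]$ for lists of rank at most $n$ implies $(H_{n+1})$. So $(H_n)$ and the claim of Step 2 hold for every $n$. By continuity, $U[\lambda]$ agrees on all of $\Gamma$. ∎

## 5. Responses on a patch determine the medium

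The next lemma is the Robin analogue of the theorem of Dos Santos Ferreira, Kenig, Sjöstrand and Uhlmann [7]. We give an elementary proof using multipoles.

**Lemma 10.** *Let $\Sigma\subset\partial\Omega$ be nonempty and open, and let $q\in L^2(\Omega)$. If $\int_\Omega q\,P_0f\,P_0f'=0$ for all $f,f'\in C_c(\Sigma)$, then $q=0$.*

*Proof.* By continuity in $L^4(\Sigma)$, the hypothesis holds for $f,f'\in L^\infty(\Sigma)$. Extend $q$ by zero. A *multipole* of degree $k\ge1$ at $a$ is a function
$$H(x)=|x-a|^{2-d-k}\,Y\Big(\frac{x-a}{|x-a|}\Big),$$
where $Y$ is a real, $L^2$-normalized spherical harmonic of degree $k$. It is harmonic for $x\neq a$. Outside any fixed neighbourhood of $a$ we have $|H|+|\nabla H|\le Ck^C|x-a|^{-k}$.

*Step 1: a local statement.* Let $0<r<R$, and suppose $q=0$ on $B(a_0,r)$. Suppose that for each multipole $H$ at each point $a$ near $a_0$ there is a function $h$ with
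$$\int_\Omega qh^2=0,\qquad |h-H|\le Ck^C(R-|a-a_0|)^{-k}\ \text{ on }\Omega\setminus B(a_0,r). \tag{16}$$
We claim that $q=0$ on $B(a_0,\sqrt{rR})$.

Let $\epsilon>0$ be small, $|a-a_0|<\epsilon$ and $\rho^2=(r-\epsilon)(R-\epsilon)$. Then
$$\int qH^2=\int q\,(H-h)(H+h)=O(k^C\rho^{-2k}).$$
Sum over an orthonormal basis of the spherical harmonics of degree $k$. Since $\sum Y^2$ is constant,
$$\int q\,|x-a|^{4-2d-2k}\,dx=O(k^C\rho^{-2k}).$$

Let $\mu$ be the image of $q|x-a|^{4-2d}dx$ under $x\mapsto|x-a|^{-2}$. By this moment bound, the Cauchy transform of $\mu$ extends holomorphically to $\{|w|>\rho^{-2}\}$. By Stieltjes inversion, $\mu$ is supported in $[0,\rho^{-2}]$. Hence
$$\int q(x)\,\chi(|x-a|^2)\,dx=0\qquad\text{for all }\chi\in C_c^\infty([0,\rho^2))\text{ and }|a-a_0|<\epsilon.$$

We finish as in Helgason's support theorem. Differentiate in $a_j$, and note that every such $\chi$ is the derivative of another one. It follows that $x_jq$ has the same property as $q$. By induction, so does every polynomial multiple of $q$. By the Weierstrass theorem, $q=0$ on $B(a_0,\rho)$. Letting $\epsilon\to0$ proves the claim.

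*Step 2: entering the domain.* We may shrink $\Sigma$ so that $\Sigma\ne\partial\Omega$. Choose $a_0\notin\overline\Omega$ so close to a point of $\Sigma$ that
$$r=\operatorname{dist}(a_0,\Omega)<R=\operatorname{dist}(a_0,\partial\Omega\setminus\Sigma).$$
The function
$$h=P_0(1_\Sigma\mathsf BH)=H-P_0(1_{\partial\Omega\setminus\Sigma}\mathsf BH)$$
satisfies (16). So $q$ vanishes near a point $x_1\in\Sigma$.

*Step 3: propagation.* Let $O$ be the component of $\Omega\setminus\operatorname{supp}q$ adjacent to $x_1$.

Suppose a bounded function $h$ satisfies $\int qh\,P_0f'=0$ for all $f'\in L^\infty(\Sigma)$. By symmetry, $G(qh)$ vanishes on $\Sigma$. By the Robin condition, so does its normal derivative. It is harmonic in $O$, so it vanishes in $O$ by unique continuation. Hence $\int qh\,G\varphi=0$ for all $\varphi\in C_c^\infty(O)$. Applying this first to $h=P_0f$ and then to $h=G\varphi$ gives
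$$\int q\,(G\varphi)^2=0\qquad\text{for all }\varphi\in C_c^\infty(O).$$

Suppose $O\ne\Omega$. Choose $a_0\in O$ so close to a point of $\partial O\cap\Omega$ that
$$r=\operatorname{dist}(a_0,\operatorname{supp}q)<R=\operatorname{dist}(a_0,\partial\Omega).$$
Let $\chi$ be smooth, equal to $0$ on $B(a_0,r/3)$ and to $1$ outside $B(a_0,2r/3)$. Then $\Delta(\chi H)\in C_c^\infty(O)$, and
$$h=G(-\Delta(\chi H))=\chi H-P_0(\mathsf BH)$$
satisfies (16). By Step 1, $q=0$ on $B(a_0,\sqrt{rR})$. This contradicts the definition of $r$. ∎

**Proposition 11.** *Let $\Sigma\subset\Gamma$ be nonempty and open. Suppose that, for two arbitrary media, $U[\lambda]|_\Sigma$ agrees for all lists of length at most two with profiles in $C_c(\Sigma)$. Then the media coincide.*

*Proof.* Let $f,f'\in C_c(\Sigma)$, $h=P_0f$ and $h'=P_0f'$. By (2), as $z\to0$,
$$\int_\Sigma f'\,P_zf\,dS=\int_\Sigma f'h\,dS-z^2\int_\Omega\frac bs\,hh'+z^3\int_\Omega\frac b{s^2}\,hh'+O(z^4).$$
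By Lemma 10, $b/s$ and $b/s^2$ agree. Hence $s$ and $b$ agree.

Take $x_0\in\Sigma$. By (3),
$$\lim_{z\to0}z^{-2}\,U[(f,z),(f',0)](x_0)=2\int_\Omega\frac{\eta v_0}s\,hh'.$$
Since $v_0\in L^2(\Omega)$ is positive, Lemma 10 shows that $\eta$ agrees. ∎

**Proof of Theorem 1.** By Proposition 5, $U[\lambda](x_0)$ agrees for all lists with profiles among the $\phi_j$. By Theorem 9, all responses agree on $\Gamma$. Proposition 11 gives the conclusion. ∎

**Proof of Theorem 2.** Apply Proposition 5 with $\mathcal E=C_0(\Gamma)$ at every $x_0\in\Sigma\cap\Gamma$. Then apply Proposition 11 on $\Sigma\cap\Gamma$. ∎

## 6. The role of the hypotheses

**Theorem 1 fails for linear media.** Let $\Omega=\{e^{-1}<|x|<e\}$. Take $\gamma=(1\pm\frac{d-2}2)/|x|$, with the plus sign on the outer sphere. Let
$$s=1,\qquad \eta=0,\qquad b=|x|^{-2}\beta(\tau),\qquad \tau=\log|x|,$$
where $\beta>0$ is smooth and not even. Substitute $u=e^{zt}|x|^{-(d-2)/2}w(\tau)Y(x/|x|)$, with $Y$ a spherical harmonic of degree $k$. This gives
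$$-w''+\big(k+\tfrac{d-2}2\big)^2w+m(z)\beta(\tau)w=0,$$
with boundary operators $\pm w'+w$ at $\tau=\pm1$.

The Green function of this problem is symmetric. So its value at $(-1,1)$ is unchanged when $\beta(\tau)$ is replaced by $\beta(-\tau)$. These two distinct media therefore give the same signal on the entire inner sphere, for every periodic source on the outer sphere.

**Some separation condition is necessary.** If an isometry of $\Omega$ preserves $\gamma$, $\phi$ and $x_0$, then every medium gives the same signal as its image.

**Sinusoidal reference states do not give linearized uniqueness at $\eta=0$.** In [16, §3.1], linearized uniqueness at constant $s^0,b^0$ and $\eta=0$ is asserted for a class of reference states. The class includes multiples of $\varphi(x)(\cos\omega_jt+a)$, $j=1,2$. For these states the assertion does not hold.

To see this, let $F=\{\pm i\omega_j,\pm2i\omega_j:j=1,2\}$ and $L_z=z^2b^0-(s^0+z)\Delta$. Take a real nonzero $w\in C_c^\infty(\Omega)$ supported where $\varphi\neq0$. Perturb only $\eta$, by the real nonzero function
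$$d\eta=\varphi^{-2}\prod_{z\in F}L_zw .$$
The linearized source is a combination of the functions $e^{zt}\varphi^2d\eta$, $z\in F$. Each has the solution $e^{zt}\prod_{z'\ne z}L_{z'}w$, which vanishes near $\partial\Omega$. So the linearized operator has an infinite-dimensional kernel. The argument in [16] applies the identity theorem at a point where poles accumulate. The proofs above use no result from [16].
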